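\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\Cg}{C_{\mathrm{g}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\const}{\mathrm{const}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
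\newtheorem{coro}[Thm]{Corollary}
\newtheorem{rem}[Thm]{Remark}

\title{\textsf{Existence and Breakdown of the Mass Shell for the Semi-relativistic Pauli-Fierz Hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fiber Hamiltonians $H(P)$ of a spin $\frac12$ particle of charge $-e$ with relativistic kinetic energy, minimally coupled to a Maxwell field with ultraviolet cutoff $\Lambda$ and photon mass $m>0$. If $e^2\log(2+\Lambda/m)$ is small, then for every $P\in\R^3$ the ground state is isolated and exactly two-fold degenerate, and the gap equals the free one up to a factor close to $1$. The maximal velocity of the particle need not be reduced. For small $m$ the condition on $e$ is optimal up to a constant: if $e^2\log(\Lambda/m)$ is large, then $H(P)$ has no ground state for large $|P|$.
\end{abstract}

\section{Introduction and Main Results}

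An electron of mass $M>0$ and charge $-e<0$, moving with relativistic kinetic energy in the quantized Maxwell field, is described in units $\hbar=c=1$ by the Hamiltonian
\begin{align}
\gamma\sqrt{\big(\sigma\cdot(-\im\nabla_x+eA(x))\big)^2+M^2}+\Hf \label{full}
\end{align}
on $L^2(\R^3;\C^2)\otimes\Fock$. Here $\sigma$ is the vector of Pauli matrices and $\Fock$ is the bosonic Fock space over $L^2(\R^3\times\{1,2\})$. The factor $0<\gamma\le1$ is the maximal velocity of the free particle, and its physical value is $1$. We suppress the polarization index and let $\int\dd k$ include the sum over it. Then
\begin{align*}
A(x)&=\int\dd k\,G(k)\big(\ex^{\im k\cdot x}a(k)+\ex^{-\im k\cdot x}a(k)^*\big),
&G(k)&=\frac{1_{|k|\le\Lambda}\,\varepsilon(k)}{\sqrt{2(2\pi)^3\omega(k)}},\\
\Hf&=\int\dd k\,\omega(k)a(k)^*a(k), &\omega(k)&=\sqrt{k^2+m^2},
\end{align*}
where the two polarization vectors $\varepsilon(k)$ are real, orthonormal and orthogonal to $k$. The photon mass $m$ is positive throughout. The field momentum $\Pf$ and the photon number $\Nf$ are obtained from $\Hf$ by replacing $\omega(k)$ by $k$ and by $1$.

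The total momentum $-\im\nabla_x+\Pf$ is conserved, and (\ref{full}) is the direct integral of the operators
\[
H(P)=\gamma\sqrt{\big(\sigma\cdot(P-\Pf+eA(0))\big)^2+M^2}+\Hf,\qquad P\in\R^3,
\]
on $\C^2\otimes\Fock$. They are defined by the following proposition, proved in Appendix \ref{App}. For $m=0$, $\gamma=1$ self-adjointness at all couplings is due to K\"onenberg and Matte \cite{KM}.

\begin{Prop}\label{SA}
For all values of the parameters, $\sigma\cdot(P-\Pf+eA(0))$ and $H(P)$ are essentially self-adjoint on $\D=\bigcap_{j\ge1}\dom(\Hf^j)\subset\C^2\otimes\Fock$.
\end{Prop}

We are interested in the mass shell, the spectral gap, and the threshold for the emission of a photon,
\begin{align*}
E(P)&=\inf\spec(H(P)),\\
\Cg(P)&=\inf\big(\spec(H(P))\setminus\{E(P)\}\big)-E(P),\\
\Delta(P)&=\inf_{k\in\R^3}\big(E(P-k)+\omega(k)-E(P)\big).
\end{align*}
Let $E_0(P)=\gamma\sqrt{P^2+M^2}$, and let $\Delta_0(P)$ be defined as $\Delta(P)$ with $E_0$ in place of $E$.

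Miyao and Spohn \cite{MS} proved that, for $\gamma<1$ and small $e$, the energy $E(P)$ is an exactly two-fold eigenvalue and $\Cg(P)\ge(1-\gamma)m-\mathcal{O}(e)$ for all $P$. This bound needs $e$ to be at most of order $(1-\gamma)m$, and it is void at $\gamma=1$. K\"onenberg and Matte \cite{KM} treat $\gamma=1$ with massless photons. They construct a two-fold degenerate ground state of an infrared renormalized Hamiltonian for $|P|<\mathfrak{p}$, with $e$ small depending on $\mathfrak{p}$. For the model without spin, with $\gamma=1$ and the dispersion relation $|k|+m$, Sasaki \cite{Sa} showed that $\Delta(P)\ge m$ for all $P$. For the model with spin and $\gamma=1$ we know of no result that covers all momenta at one value of $e$.

A relativistic particle is slower than light, so one might expect an isolated ground state for all $P$, $e$ and $m>0$. This turns out to be false. What decides is the size of
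\begin{align}
\eta=e\sqrt{\ell},\qquad \ell=\log(2+\Lambda/m). \label{eta}
\end{align}
Our first main result covers small $\eta$ and includes $\gamma=1$.

\begin{Thm}\label{Shell}
Fix $M,\Lambda,m_0>0$ and $0<\gamma_0\le1$. There are $\eta_*>0$ and $C<\infty$, depending only on these four numbers, such that the following holds whenever $\gamma_0\le\gamma\le1$, $0<m\le m_0$, $\eta\le\eta_*$ and $P\in\R^3$.
\begin{itemize}
\item[{\rm (i)}] $E(P)$ is an isolated eigenvalue of multiplicity exactly two.
\item[{\rm (ii)}] $(1-C\eta)\Delta(P)\le\Cg(P)\le\Delta(P)$.
\item[{\rm (iii)}] $|\Delta(P)-\Delta_0(P)|\le C\sqrt{\eta}\,\Delta_0(P)$.
\end{itemize}
\end{Thm}

\begin{rem}
{\rm For $\gamma<1$ one has $\inf_P\Delta_0(P)=m\sqrt{1-\gamma^2}$. The theorem thus contains the main result of \cite{MS}, with the asymptotically sharp constant $\sqrt{1-\gamma^2}$ in place of $1-\gamma$. For $\gamma=1$,
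\[
\Delta_0(P)=\sqrt{P^2+(M+m)^2}-\sqrt{P^2+M^2},
\]
so the gap is open for every $P$ and decays exactly like $1/|P|$. $\diamondsuit$}
\end{rem}

Our second main result shows that the smallness of $\eta$ cannot be dropped.

\begin{Thm}\label{NoShell}
Fix $M,\Lambda>0$. There is $C_1<\infty$, depending only on $M$ and $\Lambda$, such that the following holds whenever $\min\{1,e^2\}\,\ell\ge C_1$.
\begin{itemize}
\item[{\rm (i)}] For $\gamma=1$ there is $p_0<\infty$ such that $E(P)$ is not an eigenvalue of $H(P)$ if $|P|\ge p_0$. In particular $\Cg(P)=0$.
\item[{\rm (ii)}] For each such $P$ the same is true for all $\gamma<1$ sufficiently close to $1$.
\end{itemize}
\end{Thm}

In particular, at every $e>0$ the mass shell breaks down once the photon mass is small enough. Together the two theorems give the order of the critical charge.

\begin{coro}
Let $\gamma=1$. There are $m_1,c,C>0$, depending only on $M$ and $\Lambda$, such that for $0<m\le m_1$:
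\begin{itemize}
\item[{\rm (i)}] If $e^2\log(\Lambda/m)\le c$, then $H(P)$ has an isolated, exactly two-fold degenerate ground state for every $P$.
\item[{\rm (ii)}] If $e^2\log(\Lambda/m)\ge C$, then $H(P)$ has no ground state for all sufficiently large $|P|$.
\end{itemize}
\end{coro}

\begin{rem}
{\rm We do not obtain $c=C$. Neither theorem applies when $e$ is large and $m$ is comparable to $\Lambda$. We also do not exclude excited eigenvalues in the narrow window left by Theorem \ref{Shell} (ii). $\diamondsuit$}
\end{rem}

The mass shell of the Fr\"ohlich polaron also ends at finite momentum \cite{Sch}, but there the threshold is reached already at zero coupling. The effect in Theorem \ref{NoShell} is caused by the spin. Photons nearly parallel to $P$ can build up a transverse magnetic field of strength $\cB/e$ at the particle, while energy minus momentum increases only by about $\cB^2/\eta^2$. In this field a superposition of the two lowest Landau levels has momentum exceeding its kinetic energy by a multiple of $\sqrt{\cB}$. For large $\eta$ the gain wins. Section \ref{ProofNo} turns this picture into a trial state.

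The proof of Theorem \ref{Shell} uses several known tools. Operator inequalities for the square root were applied to this model in \cite{MS}, following Lieb and Loss \cite{LL}. Its representation by resolvents is used throughout \cite{KM}. The coherent dressing goes back to Fr\"ohlich \cite{F}; see \cite{CF,KM,HaSi} for the form used here. Counting ground states through the pull-through formula follows Hiroshima and Spohn \cite{HS}, and the Kramers argument is taken from \cite{MS}. The new ingredients are energy inequalities whose errors decay with $|P|$ (section \ref{Energy}) and a weighted estimate which gives the velocity to precision $|P|^{-2}$ (section \ref{Velocity}).

\section{Preliminaries}\label{Prelim}

By scaling we set $M=1$. Positive constants $C,c$ depend only on $\Lambda,m_0,\gamma_0$, whereas ``const'' may depend on all parameters. Inequalities between operators are meant as forms on $\D$. In this section $e$ is arbitrary and $m\le m_0$.

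Put $A=A(0)$ and
\[
v=P-\Pf+eA,\qquad W=\sigma\cdot v,\qquad X=\sqrt{W^2+1},\qquad H=\gamma X+\Hf.
\]
A prime indicates that $P$ is replaced by $P-k$. With $a(h)=\int\dd k\,\bar h(k)a(k)$ one has on $\D$
\begin{align}
X^2&=v^2+1+e\sigma\cdot B, & B&=a(-\im k\wedge G)+a(-\im k\wedge G)^*,\label{square}\\
\cC&:=[\Hf,W], & \cC&=e\sigma\cdot\big(a(\omega G)^*-a(\omega G)\big).\label{comm}
\end{align}
A rotation $\mathsf{r}$ is implemented by a unitary which commutes with $\Hf$ and maps $W(P)$ to $W(\mathsf{r}P)$, see \cite{Sp}. Hence $E$ is radial. We take $P=pu_3$ with $p\ge0$, where $u_1,u_2,u_3$ is the standard basis. The index $\perp$ denotes the first two components of a vector.

\subsection{The square root}

For real $y\neq0$ let $\la y\ra=\sqrt{1+y^2}$ and
\[
R_y=\big(W-\im\,\mathrm{sgn}(y)\la y\ra\big)^{-1},\qquad
I_y=\frac{y}{X^2+y^2}=\frac{|y|}{2\im\la y\ra}(R_y-R_{-y}).
\]
Integrals over $y$ extend over $\R$. We have $R_y^*=R_{-y}$ and
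\begin{align}
\|R_y\|\le\la y\ra^{-1},\qquad\|R_y\phi\|\le\|X^{-1}\phi\|,\qquad\int\dd y\,R_y^*R_y=\pi X^{-1}.\label{Rfacts}
\end{align}
For every nonnegative quadratic form $q$,
\begin{align}
\int\dd y\,q(I_y\phi)\le\int\dd y\,q(R_y\phi).\label{IR}
\end{align}
By Lemma \ref{Inv}, the operators $R_y$ and $X$ leave $\D$ invariant. If $U$ is bounded relative to a power of $\Hf$, the same lemma shows that
\[
L(U)=\frac1\pi\int\dd y\,I_yUI_y,\qquad L'(U)=\frac1\pi\int\dd y\,I'_yUI_y
\]
converge strongly on $\D$. Since $\int\dd y\,y^2(s^2+y^2)^{-1}(t^2+y^2)^{-1}=\pi/(s+t)$ for $s,t>0$,
\begin{align}
L(1)=\tfrac12X^{-1},\qquad L(X)=\tfrac12,\qquad L'(X'+X)=1.\label{Lfacts}
\end{align}

\begin{lemm}\label{Var}
Let $V$ be self-adjoint.
\begin{itemize}
\item[{\rm (i)}] For $\phi\in\dom(V)$ and every measurable family $\xi_y\in\dom(V)$,
\[
\la\phi,|V|\phi\ra\le\frac1\pi\int\dd y\,\big(\|\phi-\xi_y\|^2+y^{-2}\|V\xi_y\|^2\big),
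\]
with equality for $\xi_y=y^2(V^2+y^2)^{-1}\phi$.
\item[{\rm (ii)}] If $\D\subset\dom(V)$ and $\|V\xi\|^2\le\|X\xi\|^2+\la\xi,U\xi\ra$ for all $\xi\in\D$, then $|V|\le X+L(U)$.
\end{itemize}
\end{lemm}
{\it Proof.} For fixed $y$ the integrand is minimal at the stated $\xi_y$. The minimum is $\la\phi,V^2(V^2+y^2)^{-1}\phi\ra$, whose integral is $\pi\la\phi,|V|\phi\ra$. For (ii), insert $\xi_y=yI_y\phi$ and use the case of equality for $X$. $\Box$
\medskip

For instance, (ii) gives for all $h\in\R^3$
\begin{align}
X(P+h)\le X+2L(h\cdot v)+\tfrac12h^2X^{-1}.\label{shift}
\end{align}

\subsection{Dressed photons}

Let $0\le w\le1$ and define
\begin{align*}
\varpi&=\omega-wk_3,& f&=ewG_3/\varpi,& \tG&=eG+kf,& \rho&=\sqrt{1-w^2},\\
b(k)&=a(k)+f(k),& K&=\int\dd k\,\varpi\,b^*b,& \cE_w&=\int\dd k\,\varpi f^2,& g&=|G|.
\end{align*}
We write $b(h)=\int\dd k\,\bar h(k)b(k)$. Completing the square gives
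\begin{align}
\Hf+wv_3=wp+K-\cE_w.\label{complete}
\end{align}
Since $f$ is real, $a$ may be replaced by $b$ in (\ref{square}) and (\ref{comm}). The commutation relations give, on $\D$ and for almost every $k$,
\begin{align}
b(k)W=W'b(k)+\sigma\cdot\tG,\qquad b(k)R_y=R_y'\big(b(k)-\sigma\cdot\tG\,R_y\big).\label{pull}
\end{align}

\begin{lemm}\label{Integrals}
One has $g^2/\varpi\le C(m^2+k_\perp^2)^{-1}$ and
\begin{align}
&|\tG|^2+\omega^2f^2\le Ce^2g^2\omega/\varpi,\qquad|\tG_\perp|\le3eg,\qquad\rho|\tG_3|\le3eg,\label{pointwise}\\
&e^2\int\dd k\,g^2\big(1+\varpi^{-1}+\rho^2\varpi^{-2}\big)\le C\eta^2.\label{integrals}
\end{align}
\end{lemm}
{\it Proof.} Let $\theta$ be the angle between $k$ and $u_3$. Then $|G_3|\le g\sin\theta$ and
\[
2\omega\varpi\ge\omega^2-w^2k_3^2\ge\max\{m^2+k_\perp^2,\ \omega^2\sin^2\theta,\ \omega^2\rho^2\}.
\]
This gives the first claim. It also gives $\omega|f|\le eg\sqrt{2\omega/\varpi}\le2eg/\rho$ and $|k_\perp f|\le2eg$, which imply (\ref{pointwise}). For (\ref{integrals}) use
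\[
\int_{|k|\le\Lambda}\dd k\Big(\frac1{m^2+k_\perp^2}+\frac1{\omega^3}\Big)\le C\ell,\qquad
\int_0^\pi\frac{\rho^2\sin\theta\,\dd\theta}{\max\{\sin\theta,\rho\}^4}\le C.\quad\Box
\]

By the Schwarz inequality it follows that
\begin{align}
e\int\dd k\,g\,\|b(k)\phi\|\le C\eta\|K^{1/2}\phi\|.\label{bK}
\end{align}

\begin{lemm}\label{Spin}
Let $\tau_1,\tau_2,\tau_3$ be Hermitian $2\times2$ matrices of norm at most $2$. For $\phi\in\D$,
\[
|\la\phi,L(e\tau\cdot B)\phi\ra|\le C\eta\,\|X^{-1/2}\phi\|\big(\|K^{1/2}\phi\|+e\|X^{-1}\phi\|\big).
\]
\end{lemm}
{\it Proof.} By (\ref{bK}), $|\la\xi,e\tau\cdot B\xi\ra|\le C\eta\|\xi\|\|K^{1/2}\xi\|$. By (\ref{pull}), (\ref{Rfacts}) and $\int\dd k\,\varpi|\tG|^2\le Ce^2$,
\[
\|K^{1/2}R_y\phi\|\le\la y\ra^{-1}\big(\|K^{1/2}\phi\|+Ce\|X^{-1}\phi\|\big).
\]
Take $\xi=I_y\phi$, integrate over $y$, and use the Schwarz inequality, (\ref{IR}) and (\ref{Rfacts}). $\Box$
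\medskip

We write $T=L(e\sigma\cdot B)$. Let $|t|\le1$ and $s\in\{0,1\}$. The operator $V=tv_3+s\sqrt{1-t^2}$ satisfies $\|V\xi\|^2\le\|v_3\xi\|^2+s\|\xi\|^2$. By (\ref{square}), Lemma \ref{Var} (ii) applies with $U=s-1-v_\perp^2-e\sigma\cdot B$. The two values of $s$ give
\begin{align}
X-T-tv_3-\sqrt{1-t^2}&\ge L(v_\perp^2)\ge0,\label{masterA}\\
X-T-tv_3&\ge\tfrac12X^{-1}.\label{masterB}
\end{align}

\section{Energy inequalities}\label{Energy}

In sections \ref{Energy}--\ref{ProofShell} we work under the hypotheses of Theorem \ref{Shell}, and we decrease $\eta_*\le1$ finitely many times. Note that $e\le C\eta$. We choose
\[
\Gamma=\sqrt{1+p^2},\qquad n=p/\Gamma,\qquad w=\gamma n.
\]
Thus $\nabla E_0(P)=wu_3$ and $\rho\ge1/\Gamma$. With $E=E(P)$, define
\[
Y=X-nv_3-\Gamma^{-1},\qquad Z=v_3-nX,\qquad Q=H-E+\Gamma^{-1}.
\]
By (\ref{complete}),
\begin{align}
H=E_*+\gamma Y+K,\qquad E_*=\gamma\Gamma-\cE_w.\label{split}
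\end{align}
Let $\Phi\in\Fock$ be the normalized coherent state with $b(k)\Phi=0$.

\begin{Prop}\label{Ineq}
For $j=1,2,3$ and $\sqrt\eta\le s\le1$ one has
\begin{align}
K+X^{-1}+L(v_\perp^2)+\sigma_jQ\sigma_j&\le CQ,\label{coercive}\\
\pm Z&\le C\big(s^{-1}(H-E)+sQ\big).\label{Zbound}
\end{align}
\end{Prop}
{\it Proof.} {\bf STEP 1.} We bound $E$ from above. From $2\Gamma X\le\Gamma^2+X^2$ we get
\[
2\Gamma Y\le(v-P)^2+e\sigma\cdot B.
\]
In the state $\Phi$ the expectations of $K$ and $B$ vanish, and
\[
(v-P)\Phi=b(\tG)^*\Phi-\Big(\int\dd k\,(kf^2+2eGf)\Big)\Phi
\]
has norm at most $C\eta$ by Lemma \ref{Integrals}. Hence
\begin{align}
E\le E_*+C\eta^2/\Gamma.\label{Eupper}
\end{align}

{\bf STEP 2.} Lemma \ref{Spin} and $X\ge1$ give $\pm T\le C\eta(K+X^{-1})$. By (\ref{split}) and (\ref{masterB}) with $t=n$,
\[
H-E_*+\gamma/\Gamma\ge\tfrac\gamma2X^{-1}+\gamma T+K\ge c(K+X^{-1})
\]
for small $\eta$. The left side is at most $CQ$, by (\ref{Eupper}) and $Q\ge1/\Gamma$. So $K+X^{-1}\le CQ$ and $\pm T\le C\eta Q$. Now (\ref{masterA}), (\ref{split}) and (\ref{Eupper}) yield
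\begin{align}
0\le L(v_\perp^2)\le Y-T\le C(H-E+\eta Q).\label{YT}
\end{align}
Next, $(\sigma_jX\sigma_j)^2=X^2+e\tau\cdot B$ with $\tau_i=\sigma_j\sigma_i\sigma_j-\sigma_i$. Lemmas \ref{Var} and \ref{Spin} give $\sigma_jX\sigma_j\le X+C\eta Q$. This completes the proof of (\ref{coercive}).

{\bf STEP 3.} Let $\phi\in\D$ be a unit vector. Denote by $x$, $\bar v$, $\xi$ the expectations of $X-T$, $v_3$, $Y-T$ in $\phi$. Optimizing (\ref{masterA}) over $t$ gives $x\ge\sqrt{\bar v^2+1}$. Since $\Gamma(x-n\bar v)=1+\Gamma\xi$, we find
\[
(1+\Gamma\xi)^2-\Gamma^2(\bar v-nx)^2=x^2-\bar v^2\ge1.
\]
Therefore
\[
|\bar v-nx|\le\xi+\sqrt{2\xi/\Gamma}\le2s^{-1}\xi+s/\Gamma.
\]
Inserting (\ref{YT}), and using $\pm T\le C\eta Q$ and $\eta/s\le s$, we obtain (\ref{Zbound}). $\Box$

\section{The velocity of the mass shell}\label{Velocity}

\subsection{A weighted estimate}

For $\gamma=1$ the free velocity differs from $1$ only by about $\Gamma^{-2}/2$. To reach this precision we need more than the bound $X^{-1}\le CQ$. Put
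\[
\cN(\phi)^2=\int\dd y\,\la R_y\phi,QR_y\phi\ra,\qquad\phi\in\D.
\]
This is finite by Lemma \ref{Inv}.

\begin{lemm}\label{Weighted}
For $\phi\in\D$ one has $\cN(\phi)\le C\|Q\phi\|$ and
\begin{align}
\int\dd y\,\la R_y\phi,(H-E)R_y\phi\ra\le C\|Q\phi\|\big(\|(H-E)\phi\|+\eta\|Q\phi\|\big).\label{N0}
\end{align}
\end{lemm}
{\it Proof.} Let $\zeta=R_y\phi$. Since $R_y$ commutes with $X$ and $[\Hf,R_y]=-R_y\cC R_y$,
\begin{align}
\la\zeta,(H-E)\zeta\ra=\la R_y\phi,R_y(H-E)\phi\ra-\la R_{-y}\zeta,\cC\zeta\ra.\label{IMS}
\end{align}
We claim that the last term is at most $C\eta\la\zeta,Q\zeta\ra$ in modulus. By (\ref{bK}) the annihilation part of $\cC$ contributes at most $C\eta\|X^{-1}\zeta\|\|K^{1/2}\zeta\|$, and (\ref{coercive}) applies. By (\ref{pull}) the creation part contributes
\begin{align}
e\int\dd k\,\omega\,\big\la(b(k)-\sigma\cdot\tG R_{-y})\zeta,\ R_y'\,\sigma\cdot G\,\zeta\big\ra.\label{creation}
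\end{align}
Here $|k|\le\Lambda$ and $R'_y=(1+R_y'\,\sigma\cdot k)R_y$. Thus (\ref{coercive}) gives
\[
\|R_y'\,\sigma\cdot G\,\zeta\|\le C\|X^{-1/2}\sigma\cdot G\,\zeta\|\le Cg\|Q^{1/2}\zeta\|.
\]
By (\ref{bK}) and Lemma \ref{Integrals}, the modulus of (\ref{creation}) is at most
\[
C\eta\big(\|K^{1/2}\zeta\|+\|X^{-1}\zeta\|\big)\|Q^{1/2}\zeta\|.
\]
This proves the claim.

Integrating (\ref{IMS}) over $y$ and using (\ref{Rfacts}), we obtain
\begin{align}
\int\dd y\,\la R_y\phi,(H-E)R_y\phi\ra\le\pi\,\mathrm{Re}\la X^{-1}\phi,(H-E)\phi\ra+C\eta\,\cN(\phi)^2.\label{IMS2}
\end{align}
Adding $\pi\Gamma^{-1}\la X^{-1}\phi,\phi\ra$ to both sides gives $\cN(\phi)^2\le C\|X^{-1}\phi\|\|Q\phi\|$ for small $\eta$. On the other hand, by (\ref{coercive}),
\[
\pi\|X^{-1}\phi\|^2=\int\dd y\,\la R_y\phi,X^{-1}R_y\phi\ra\le C\cN(\phi)^2.
\]
Hence $\|X^{-1}\phi\|+\cN(\phi)\le C\|Q\phi\|$, and (\ref{N0}) follows from (\ref{IMS2}). $\Box$

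\subsection{Proof of Theorem \ref{Shell} (iii)}

We regard $E$ and $E_0$ as functions of $p=|P|$.

\begin{Prop}\label{Lip}
Let $r=E-E_0$. For $0\le p_1\le p_2$,
\[
|r(p_2)-r(p_1)|\le C\sqrt\eta\int_{p_1}^{p_2}\frac{\dd p}{1+p^2}.
\]
\end{Prop}
{\it Proof.} By (\ref{shift}) and (\ref{Lfacts}), for real $h$,
\[
X(P+hu_3)\le X+hn+2hL(Z)+h^2/2.
\]
Choose unit vectors $\psi_j\in\D$ with $(H-E)\psi_j\to0$. Then $\|Q\psi_j\|\to1/\Gamma$. From (\ref{Zbound}) with $s=\sqrt\eta$, (\ref{IR}) and Lemma \ref{Weighted} we get
\[
\limsup_{j\to\infty}|\la\psi_j,L(Z)\psi_j\ra|\le C\sqrt\eta\,\Gamma^{-2}.
\]
Use $\psi_j$ as trial vectors for $H(P+hu_3)$. Since $wh\le E_0(p+h)-E_0(p)$ by convexity,
\[
r(p+h)-r(p)\le C\sqrt\eta\,|h|\,\Gamma^{-2}+h^2/2.
\]
Sum this along a partition of $[p_1,p_2]$, once in each direction, and let the mesh tend to zero. $\Box$
\medskip

Put
\[
\delta(k)=E(P-k)+\omega(k)-E(P),\qquad\delta_0(k)=E_0(P-k)+\omega(k)-E_0(P),
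\]
and $q=|P-k|$. We have $(1+t^2)^{-1}\le2(1-\frac{\dd}{\dd t}E_0(t))$ for $t\ge0$. If $q\le p$, then
\[
\int_q^p\frac{\dd t}{1+t^2}\le2\big(p-q-E_0(p)+E_0(q)\big)\le2\delta_0(k).
\]
If $q>p$, the integral from $p$ to $q$ is at most $q-p\le\omega(k)\le\delta_0(k)$. In both cases Proposition \ref{Lip} gives
\begin{align}
|\delta(k)-\delta_0(k)|\le C\sqrt\eta\,\delta_0(k).\label{delta}
\end{align}
Taking the infimum over $k$ proves (iii). $\Box$
\medskip

We record two consequences, with $\Delta=\Delta(P)$:
\begin{align}
\delta(k)\ge\varpi(k)/2,\qquad 0<\Delta\le C\rho.\label{Delta}
\end{align}
Indeed, $\delta_0\ge\varpi\ge m\rho$ by convexity of $E_0$, which gives the lower bounds. For the upper bound take $k=(w/2\rho)u_3$, so that $|k|\le p/2$. From $\omega\le\rho\omega^2+1/(4\rho)$ we get $\varpi(k)\le(m^2+\frac14)\rho$. Taylor's formula gives $\delta_0(k)-\varpi(k)\le Ck^2\Gamma^{-3}\le C\rho$.

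\section{Proof of Theorem \ref{Shell} (i) and (ii)}\label{ProofShell}

\subsection{The pull-through formula}

Write $Q'=H'-E'+1/\Gamma'$ for the operator $Q$ at momentum $P-k$. By rotation covariance, $X'^{-1}\le CQ'$, and Lemma \ref{Weighted} holds for the primed operators. As an exception to our convention, we set $Z'=v_3'-nX'$ with the unprimed $n$.

\begin{lemm}\label{Compare}
For $|k|\le\Lambda$ one has $cQ\le Q'\le CQ$ and $\pm Z'\le CQ$.
\end{lemm}
{\it Proof.} The numbers $\Gamma$ and $\Gamma'$ are comparable, and the Hessian of $E_0$ has norm at most $1/\Gamma$. So Proposition \ref{Lip} gives
\begin{align}
|E(P\pm k)-E(P)\mp wk_3|\le C/\Gamma.\label{Taylor}
\end{align}
Add (\ref{shift}) for $h=k$ and $h=-k$. The linear terms cancel, and
\[
Q(P-k)+Q(P+k)\le2Q+k^2X^{-1}+C/\Gamma\le CQ.
\]
Both terms on the left are positive, so $Q'\le CQ$. Exchanging $P$ and $P-k$ gives $Q\le CQ'$.

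By (\ref{Taylor}), $\gamma(X'-X)=Q'-Q-wk_3+\mathcal{O}(1/\Gamma)$. Hence
\[
Z'=Z-k_3-n(X'-X)=Z-k_3\Gamma^{-2}-\tfrac n\gamma(Q'-Q)+\mathcal{O}(1/\Gamma),
\]
and (\ref{Zbound}) with $s=1$ finishes the proof. $\Box$

\begin{Prop}\label{Pull}
For $\psi\in\D$ and almost every $k$,
\begin{align}
b(k)H\psi=(H'+\omega)b(k)\psi+S_k\psi,\label{pullH}
\end{align}
where $S_k=0$ for $|k|>\Lambda$ and, for all $\phi,\psi\in\D$,
\begin{align}
|\la\phi,S_k\psi\ra|\le Ceg(k)\big(\|Q'^{1/2}\phi\|\|Q^{1/2}\psi\|+\rho^{-1}\|Q'\phi\|\|Q\psi\|\big).\label{Sbound}
\end{align}
\end{Prop}
{\it Proof.} By (\ref{pull}),
\[
bX^2-X'^2b=W'\,\sigma\cdot\tG+\sigma\cdot\tG\,W=\tG\cdot(v+v')+\im e\,\sigma\cdot(G\wedge k).
\]
The formula $X=\frac1\pi\int\dd y\,(1-y^2(X^2+y^2)^{-1})$ and the resolvent identity give $bX-X'b=L'(bX^2-X'^2b)$. Moreover $b\Hf=(\Hf+\omega)b-\omega f$, and by (\ref{Lfacts})
\[
\omega f=w\tG_3=\gamma n\tG_3\,L'(X+X').
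\]
Thus (\ref{pullH}) holds with
\begin{align*}
S_k&=\gamma L'\big(\tG_3(Z+Z')+2\tG_\perp\cdot v_\perp+\Theta\big),\\
\Theta&=\im e\,\sigma\cdot(G\wedge k)-\tG_\perp\cdot k_\perp.
\end{align*}

By (\ref{pointwise}), $|\tG_\perp|+\|\Theta\|\le Ceg$. By (\ref{coercive}),
\begin{align*}
\int\dd y\,\|I_y'\phi\|^2&\le C\|Q'^{1/2}\phi\|^2,\\
\int\dd y\,\big(\|v_\perp I_y\psi\|^2+\|I_y\psi\|^2\big)&\le C\|Q^{1/2}\psi\|^2.
\end{align*}
So the last two terms in $S_k$ give the first term in (\ref{Sbound}). Next, (\ref{Zbound}) and Lemma \ref{Compare} imply
\[
|\la I_y'\phi,(Z+Z')I_y\psi\ra|\le C\|Q'^{1/2}I_y'\phi\|\|Q^{1/2}I_y\psi\|.
\]
The integral of the right side is at most $C\|Q'\phi\|\|Q\psi\|$, by (\ref{IR}) and Lemma \ref{Weighted}. Since $|\tG_3|\le3eg/\rho$, this gives the second term. $\Box$

\subsection{Degeneracy and lower bound on the gap}

Let
\[
\cR_k=(H'+\omega-E)^{-1}=(H'-E'+\delta(k))^{-1},
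\]
so that $\|\cR_k\|\le1/\Delta$. For $|k|\le\Lambda$, (\ref{Delta}) and $1/\Gamma'\le C\rho$ give
\[
\|Q'\cR_k\|+\rho^{1/2}\|Q'^{1/2}\cR_k\|\le C(1+\rho/\varpi).
\]
Put $\|\psi\|_*=\|\psi\|+\rho^{-1}\|Q\psi\|$, and note that $\|Q^{1/2}\psi\|\le\rho^{1/2}\|\psi\|_*$. Since $\D$ is a core for $H'$, (\ref{Sbound}) implies by duality
\begin{align}
\|\cR_kS_k\psi\|\le Ceg\,(1+\rho/\varpi)\|\psi\|_*.\label{RS}
\end{align}

Let $\bb\psi$ denote the function $k\mapsto b(k)\psi$ in $L^2(\dd k;\C^2\otimes\Fock)$. Because $H\ge m\Nf$, the map $\bb$ is bounded relative to $H$. Let $\cR$ act on such functions as multiplication by $\cR_k$. By (\ref{pullH}), (\ref{RS}) and (\ref{integrals}),
\begin{align}
\|\bb\psi\|\le\|\cR\,\bb(H-E)\psi\|+C\eta\|\psi\|_*,\qquad\psi\in\D.\label{bpsi}
\end{align}
The operator $\cR\,\bb$ is bounded. Indeed, $\cR_k^{-1}\ge\Delta$ and $\cR_k^{-1}\ge m\Nf-E$ show that $\|\cR_k(\Nf+1)^{1/2}\|\le\const$ uniformly in $k$, and
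\[
\int\dd k\,\|(\Nf+1)^{-1/2}a(k)\xi\|^2\le\|\xi\|^2.
\]
Therefore (\ref{bpsi}) extends to all $\psi\in\dom(H)$.

Let $0<\vartheta<1$, and let $\Pi$ be the spectral projection of $H$ for $[E,E+\vartheta\Delta]$. On its range $\|\psi\|_*\le C\|\psi\|$, by (\ref{Delta}). This range is invariant under $H-E$, which has norm at most $\vartheta\Delta$ there. Thus (\ref{bpsi}) yields
\[
\|\bb\Pi\|\le\vartheta\|\bb\Pi\|+C\eta.
\]
With the same constant $C$, choose $\vartheta=1-2C\eta$. Since $\|\bb\Pi\|$ is finite, we get $\|\bb\Pi\|\le\frac12$.

Now $\bb^*\bb$ is unitarily equivalent to $\Nf$ and has kernel $\C^2\otimes\Phi$. So $\|\bb\psi\|\ge\|\psi\|$ for $\psi$ orthogonal to this two-dimensional space. It follows that $\Pi$ has rank at most two. In particular $E$ is an isolated eigenvalue.

For the converse we use the Kramers argument of \cite[Section 4]{MS}. Let $J$ be complex conjugation in the momentum representation of $\C^2\otimes\Fock$. The antiunitary $\sigma_2J$ has square $-1$, commutes with $\Hf$ and anticommutes with $W$. Hence it commutes with $H$ and maps every eigenvector to an orthogonal one with the same eigenvalue.

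Thus $E$ has multiplicity exactly two, and there is no other spectrum in $[E,E+\vartheta\Delta]$. This proves (i) and the lower bound in (ii).

\subsection{Upper bound on the gap}

Fix $k_0\in\R^3$. It suffices to show that $z=E(P-k_0)+\omega(k_0)$ belongs to $\spec(H)$, since $z=E+\delta(k_0)>E$.

Let $\epsilon>0$. Choose a unit vector $\psi\in\D$ such that
\[
\|(H(P-k)+\omega(k)-z)\psi\|<\epsilon
\]
at $k=k_0$. By Lemma \ref{Inv} this remains true near $k_0$. Let $h$ be normalized in $L^2$ and supported in a small ball around $k_0$. For $\phi\in\D$, Proposition \ref{Pull} gives
\[
|\la b(h)^*\psi,(H-z)\phi\ra|\le\epsilon\|\bb\phi\|+C_\psi\|h\|_{L^1}\|Q\phi\|,
\]
where $C_\psi$ does not depend on $h$ or $\phi$. We have $\|\bb\phi\|\le\const\|Q\phi\|$, and $\|h\|_{L^1}\to0$ as the ball shrinks. So for a small ball the bounded operator $(H-z)Q^{-1}$ maps $b(h)^*\psi$ to a vector of norm at most $\const\epsilon$. Since $\|b(h)^*\psi\|\ge1$ and $\epsilon$ is arbitrary, this operator is not invertible. Hence $z\in\spec(H)$. $\Box$

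\section{Proof of Theorem \ref{NoShell}}\label{ProofNo}

We assume $C_1\ge2$, so that $m\le\Lambda$, and take $m_0=\Lambda$. We use section \ref{Prelim} with $w=1$ and write $\cE=\cE_1$. Except in Lemma \ref{Hard} and in the proof of part (ii), we set $\gamma=1$.

\subsection{Photons above the cutoff}

Photons with $|k|>\Lambda$ do not interact. Let $H_\le(P)$ be the restriction of $H(P)$ to the states without such photons, and let $E_\le(P)$ be the bottom of its spectrum. This function is radial. It is upper semicontinuous, being an infimum of continuous functions by Lemma \ref{Inv}.

On the sector with exactly $j\ge1$ photons above the cutoff, $H(P)$ is the direct integral of
\[
H_\le\Big(P-\sum_{i=1}^jk_i\Big)+\sum_{i=1}^j\omega(k_i),\qquad|k_i|>\Lambda.
\]
In particular,
\begin{align}
E(P)\le E_\le(P-k)+\omega(k)\qquad\mbox{for all }|k|>\Lambda.\label{hard}
\end{align}

\begin{lemm}\label{Hard}
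If $P\neq0$ and $E(P)<E_\le(P)$, then $E(P)$ is not an eigenvalue.
\end{lemm}
{\it Proof.} A ground state would have a nonzero component in a sector with $j\ge1$. Then
\[
E_\le\Big(P-\sum_ik_i\Big)+\sum_i\omega(k_i)=E(P)
\]
on a set of positive measure. Fix $k_2,\dots,k_j$ such that $P_1=P-\sum_{i\ge2}k_i\ne0$, which excludes only a null set. As $k_1$ runs over a sphere centered at $P_1$, the first term is constant, while $\omega(k_1)$ takes each value only on a null set. This contradicts Fubini's theorem. $\Box$

\begin{Prop}\label{Lower}{\rm (Lower bound)}
For all $e$, $\displaystyle\liminf_{p\to\infty}\big(E_\le(pu_3)-p\big)\ge-\cE$.
\end{Prop}
{\it Proof.} In this proof ``const'' does not depend on $p$. By (\ref{complete}), (\ref{masterB}) with $t=1$, and Lemma \ref{Spin},
\[
H-p+\cE=X-v_3+K\ge T+K\ge\tfrac12K-\const X^{-1}.
\]
From $p\sigma_3=W+\sigma\cdot(\Pf-eA)$ we get $p\|X^{-1}\sigma_3\phi\|\le\const\|(\Hf+1)\phi\|$. Since $\sigma_3$ commutes with $\Hf$, the operator monotonicity of the square root gives
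\[
X^{-1}\le\const p^{-1}(\Hf+1).
\]
On $|k|\le\Lambda$ the function $\varpi$ is bounded away from zero. So $\Hf\le\const(K+1)$ on states without photons above the cutoff. Thus $H_\le(pu_3)-p+\cE\ge-\const p^{-1}$ for large $p$. $\Box$

\subsection{The trial state}

We first consider the Pauli operator in a unit magnetic field transverse to $u_3$,
\[
W_1=\sigma\cdot(-\im\nabla+x_3u_1).
\]

\begin{lemm}\label{Landau}
There are $\C^2$-valued Schwartz functions $\varphi$ and $\xi_y$, $y\in\R$, such that $\|\varphi\|=1$, $\int\dd y\,y^{-2}\|(1+x^2)\xi_y\|^2<\infty$ and
\begin{align}
\frac1\pi\int\dd y\,\big(\|\varphi-\xi_y\|^2+y^{-2}\|W_1\xi_y\|^2\big)-\la\varphi,-\im\partial_3\varphi\ra<-\frac15.\label{gain}
\end{align}
\end{lemm}
{\it Proof.} Let $h_0=\pi^{-1/4}\ex^{-x_3^2/2}$ and $h_1=\sqrt2x_3h_0$. Let $\nu$ be a unit spinor with $\sigma_2\nu=-\nu$, and let $\zeta(x_1,x_2)$ be a normalized Schwartz function. With $\mu=1/10$ set
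\begin{align*}
\varphi&=\zeta\Big(\frac{\sqrt3}2h_0+\frac\im2h_1\Big)\nu,\\
\xi_y&=\zeta\Big(\frac{\sqrt3}2\frac{y^2}{y^2+\mu^2}h_0+\frac\im2\frac{y^2}{y^2+2}h_1\Big)\nu.
\end{align*}
Then $\la\varphi,-\im\partial_3\varphi\ra=\sqrt6/4$. The operator $W_0=\sigma_1x_3-\im\sigma_3\partial_3$ has square $-\partial_3^2+x_3^2+\sigma_2$, so $W_0^2h_j\nu=2jh_j\nu$. With $W_0$ in place of $W_1$, the left side of (\ref{gain}) equals
\[
\frac{3\mu}8+\frac{\sqrt2}4-\frac{\sqrt6}4<-0.22.
\]
Finally $\|(W_1-W_0)\xi_y\|\le\|\nabla\zeta\|\|\xi_y\|$, and we choose $\|\nabla\zeta\|$ small. $\Box$

\begin{Prop}\label{Upper}{\rm (Upper bound)}
If $C_1$ is sufficiently large and $\min\{1,e^2\}\ell\ge C_1$, then
\[
\inf_{P\in\R^3}\big(E_\le(P)-P_3\big)\le-\cE-c\eta^{2/3}.
\]
\end{Prop}
{\it Proof.} Let $\mathbb{X}$ denote the square root in (\ref{full}). The direct integral of $H(P)-P_3$ is
\begin{align}
\mathbb{X}-(-\im\partial_3)+\int\dd k\,\varpi\,a^*a,\qquad\varpi=\omega-k_3.\label{boosted}
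\end{align}
It suffices to estimate its expectation in one state without photons above the cutoff.

{\bf STEP 1.} (Squeezing) The functions $G_1,G_2,G_3$ are real and mutually orthogonal. Let $s=\min\{1,e^{-1/3}\}$. Let $\Phi_s$ be the Gaussian state obtained from the vacuum by contracting each of the three variables $A_j(0)$ by the factor $s$. Then
\[
\|A_j(0)\Phi_s\|\le Cs,\qquad\|(\Nf+1)^{1/2}\Phi_s\|\le C/s,
\]
and $\Phi_s$ has only components with an even number of photons. Consequently
\begin{align}
\|A_j(x)\Phi_s\|\le C(s+|x|/s).\label{squeeze}
\end{align}

{\bf STEP 2.} (The classical field) Put $\chi=\int\dd k\,k_3^2G_1^2/\varpi$. The polarization sum of $G_iG_j$ is $g^2(\delta_{ij}-k_ik_j/k^2)$, and $\varpi\le(m^2+k_\perp^2)/k_3$ for $k_3>0$. Integrating over $\Lambda/4\le k_3\le\Lambda/2$, $|k_\perp|\le\Lambda/4$ shows that $\chi\ge c\ell$.

For $\cB>0$, to be chosen below, set
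\[
t=\frac{\cB}{2e\chi},\qquad\alpha=-f-\im t\,\frac{k_3G_1}{\varpi}.
\]
Let $\Psi$ be the image of $\Phi_s$ under the Weyl operator which shifts $a(k)$ by $\alpha(k)$. Then
\begin{align}
\int\dd k\,\varpi\|a(k)\Psi\|^2\le\cE+t^2\chi+Cs^{-2}\le\cE+C\cB^2/\eta^2+Cs^{-2}.\label{cost}
\end{align}
The Weyl operator shifts $eA(x)$ by
\[
\mathcal{A}(x)=-2e\int\dd k\,Gf\cos(k\cdot x)+2et\int\dd k\,\frac{k_3G_1G}{\varpi}\sin(k\cdot x).
\]
Lemma \ref{Integrals} gives $\int\dd k\,g^2|k_\perp|/\varpi\le C$ and $\int\dd k\,g^2/\varpi\le C\ell$.

The first term of $\mathcal{A}$ equals $-2\cE u_3$ at $x=0$, by axial symmetry. It differs from this value by at most $Ce^2|x|^2$, because $|k||G_3|\le g|k_\perp|$. In the second term replace $\sin(k\cdot x)$ by $k\cdot x$, with an error at most $Cet\ell|x|^2$. The resulting linear map is $2et\chi x_3u_1$ plus terms whose integrands contain a factor $|k_\perp|$. These are at most $Cet|x|$. Since $et\le C\cB/\ell$, we conclude that
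\begin{align}
|\mathcal{A}(x)+2\cE u_3-\cB x_3u_1|\le C\big(\cB|x|/\ell+(e^2+\cB)|x|^2\big).\label{classical}
\end{align}

{\bf STEP 3.} (The particle) For a $\C^2$-valued Schwartz function $\xi$ define
\[
(\mathcal{J}\xi)(x)=\ex^{2\im\cE x_3}\,\cB^{3/4}\xi(\sqrt{\cB}x)\otimes\Psi.
\]
The map $\mathcal{J}$ is isometric, and the phase cancels the constant $-2\cE u_3$ in $\mathcal{A}$. By (\ref{squeeze}) and (\ref{classical}),
\[
\|\mathbb{X}\mathcal{J}\xi\|\le\sqrt{\cB}\big(\|W_1\xi\|+\epsilon\|(1+x^2)\xi\|\big),
\]
where
\[
\epsilon=C\Big(\frac{1+es}{\sqrt{\cB}}+\frac{e}{s\cB}+\frac1\ell+\frac{e^2}{\cB^{3/2}}\Big).
\]
Take $\varphi$ and $\xi_y$ from Lemma \ref{Landau}. Apply Lemma \ref{Var} (i) to $\mathbb{X}$, the vector $\mathcal{J}\varphi$ and the family $\mathcal{J}\xi_{y/\sqrt{\cB}}$. The expectation of $-\im\partial_3$ in $\mathcal{J}\varphi$ is $2\cE+\sqrt{\cB}\la\varphi,-\im\partial_3\varphi\ra$. Together with (\ref{gain}) and (\ref{cost}), this bounds the expectation of (\ref{boosted}), for $\epsilon\le1$, by
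\begin{align}
-\cE-\big(\tfrac15-C\epsilon\big)\sqrt{\cB}+C\cB^2/\eta^2+Cs^{-2}.\label{total}
\end{align}

{\bf STEP 4.} Choose $\cB=\beta\eta^{4/3}$. Here $\beta>0$ is fixed, depending only on $\Lambda$, so small that the third term in (\ref{total}) is at most $\sqrt{\cB}/10$. Let
\[
\tau=\eta^{-2/3}+\ell^{-1/3}\le2C_1^{-1/3}.
\]
We have $es\le e^{2/3}$, $e/s\le1+e^{4/3}$, $s^{-2}\le1+e^{2/3}$ and $e^2=\eta^2/\ell$. Hence $\epsilon\le C\tau$ and $s^{-2}\le\tau\eta^{2/3}$. For large $C_1$, (\ref{total}) is therefore at most $-\cE-\sqrt\beta\,\eta^{2/3}/20$. $\Box$

\subsection{Proof of Theorem \ref{NoShell} (i) and (ii)}

By Proposition \ref{Upper} there is $P_0\in\R^3$ with $E_\le(P_0)-P_{0,3}<-\cE$. As $p\to\infty$,
\[
\omega(pu_3-P_0)-p\to-P_{0,3}.
\]
Thus (\ref{hard}) and Proposition \ref{Lower} give
\[
\limsup_{p\to\infty}\big(E(pu_3)-p\big)\le E_\le(P_0)-P_{0,3}<-\cE\le\liminf_{p\to\infty}\big(E_\le(pu_3)-p\big).
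\]
So $E(P)<E_\le(P)$ for all large $|P|$, and Lemma \ref{Hard} proves (i).

For (ii), fix such a $P$ and indicate the value of $\gamma$ by a superscript. Since $\gamma H^1\le H^\gamma\le H^1$, we have
\[
E^\gamma(P)\le E^1(P)<\gamma E^1_\le(P)\le E^\gamma_\le(P)
\]
for $\gamma$ close to $1$. Lemma \ref{Hard} applies again. $\Box$

\appendix

\section{Invariant domains and self-adjointness}\label{App}

We use Nelson's commutator theorem \cite[Theorem X.37]{RS} in the following form. Let $S$ be symmetric on $\D$, and suppose that for all $\phi\in\D$
\[
\|S\phi\|\le\const\|(\Hf+1)\phi\|,\qquad|\mathrm{Im}\la S\phi,\Hf\phi\ra|\le\const\|(\Hf+1)^{1/2}\phi\|^2.
\]
Then $S$ is essentially self-adjoint on $\D$. The hypotheses hold for $W$ and for $v_3$, because $|\Pf|\le\Hf$ and field operators are bounded relative to $(\Hf+1)^{1/2}$.

The conjugation argument in the next lemma is due to Matte and Stockmeyer \cite{MaSt}.

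\begin{lemm}\label{Inv}
For $j\ge0$ one has
\[
\|(\Hf+1)^jR_y(\Hf+1)^{-j}\|\le\const\la y\ra^{-1},
\]
with a constant independent of $y$. The operators $R_y$ and $X$ map $\D$ into itself, and $P\mapsto X(P)\phi$ is continuous for $\phi\in\D$.
\end{lemm}
{\it Proof.} For $t_0\ge1$ and $0<\epsilon\le1/t_0$ let $F(t)=(t+t_0)^j(1+\epsilon t)^{-j}$. Then
\[
0\le\frac{\dd}{\dd t}\log F(t)\le\frac j{t+t_0}.
\]
Write $F=F(\Hf)$. Using $a(k)F(\Hf)=F(\Hf+\omega)a(k)$ and $\Hf\ge m\Nf$, we get
\[
\big\|\big(F^{\pm1}a(G_i)F^{\mp1}-a(G_i)\big)\phi\big\|^2\le\const\int\dd k\,\|(\Hf+t_0)^{-1}a(k)\phi\|^2\le\frac{\const}{t_0}\|\phi\|^2,
\]
with constants independent of $\epsilon$ and $t_0$. Taking adjoints gives the same bound for $a(G_i)^*$. So for large $t_0$ the operator $FWF^{-1}-W$ has norm at most $\frac12$ on $\D$.

The bounded operators $F^{\pm1}$ preserve the core $\D$, and hence also $\dom(W)$. The Neumann series gives $\|FR_yF^{-1}\|\le2/\la y\ra$. Letting $\epsilon\downarrow0$ proves the bound and the invariance of $\D$ under $R_y$.

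The claims about $X$ follow from
\[
X\phi=\frac1\pi\int\dd y\,R_yR_{-y}(W^2+1)\phi
\]
by dominated convergence, since $R_y$ is norm continuous in $P$. $\Box$
\medskip

\noindent
{\it Proof of Proposition \ref{SA}.} It remains to verify Nelson's conditions for $H$. The first one holds because $\|X\phi\|\le\|W\phi\|+\|\phi\|$. By operator monotonicity this also gives $X\le\const(\Hf+1)$.

For the second one, the resolvent identity gives $[\Hf,X]=L(W\cC+\cC W)$ on $\D$. The spectral theorem and Lemma \ref{Inv} yield
\[
\|WI_y\phi\|\le\la y\ra^{-1/2}\|X^{1/2}\phi\|,\qquad\|\cC I_y\phi\|\le\const\la y\ra^{-1}\|(\Hf+1)^{1/2}\phi\|.
\]
The product is integrable in $y$. Hence $|\la\phi,[\Hf,X]\phi\ra|\le\const\|(\Hf+1)^{1/2}\phi\|^2$. $\Box$

\begin{thebibliography}{99}
\bibitem{CF} T. Chen and J. Fr\"ohlich, Coherent infrared representations in non-relativistic QED, Proc. Sympos. Pure Math. 76, Part 1, Amer. Math. Soc., 2007.
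\bibitem{F} J. Fr\"ohlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.
\bibitem{HaSi} D. Hasler and O. Siebert, Ground states for infrared renormalized translation-invariant non-relativistic QED, arXiv:2207.09559.
\bibitem{HS} F. Hiroshima and H. Spohn, Ground state degeneracy of the Pauli-Fierz Hamiltonian with spin, Adv. Theor. Math. Phys. 5 (2001), 1091--1104.
\bibitem{KM} M. K\"onenberg and O. Matte, The mass shell in the semi-relativistic Pauli-Fierz model, Ann. Henri Poincar\'e 15 (2014), 863--915; arXiv:1204.5123.
\bibitem{LL} E. H. Lieb and M. Loss, A bound on binding energies and mass renormalization in models of quantum electrodynamics, J. Stat. Phys. 108 (2002), 1057--1069.
\bibitem{MaSt} O. Matte and E. Stockmeyer, Exponential localization of hydrogen-like atoms in relativistic quantum electrodynamics, Comm. Math. Phys. 295 (2010), 551--583.
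\bibitem{MS} T. Miyao and H. Spohn, Spectral analysis of the semi-relativistic Pauli-Fierz Hamiltonian, J. Funct. Anal. 256 (2009), 2123--2156; arXiv:0805.4776.
\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics II, Academic Press, 1975.
\bibitem{Sa} I. Sasaki, A short remark on the polaron in the semi-relativistic Pauli-Fierz model, arXiv:1304.0051.
\bibitem{Sch} T. Schmidt, The Fr\"ohlich polaron at large total momentum in $d=3$, arXiv:2610.16081.
\bibitem{Sp} H. Spohn, Dynamics of Charged Particles and Their Radiation Field, Cambridge University Press, 2004.
\end{thebibliography}

\end{document}
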